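\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
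\newcommand{\ol}{\overline}

\title[Near-group categories over groups of order divisible by eight]
{Grothendieck rings of near-group fusion categories over groups of order divisible by eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite abelian group whose order is divisible by eight. We prove
that a near-group fusion category over $\CC$ of type $G+k|G|$ has $k\le1$, and
that $k=1$ forces the Sylow $2$-subgroup of $G$ to be generated by two elements.
We assume neither unitarity nor that the invertible objects lift to the Drinfeld
center. Together with known results, this determines the categorifiable rings of
this type for every abelian $2$-group and for every cyclic group of order
divisible by eight.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A fusion category with exactly one noninvertible simple object $\rho$ is called a
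near-group category. Its fusion rules depend only on the group $G$ of invertible
objects and on one integer, but deciding which pairs occur is an open problem. If
the dimension of $\rho$ is irrational, the integer is a multiple of $|G|$
\cite[Theorem~A.6]{Ostrik}, so that
\[
 g\otimes\rho\cong\rho\otimes g\cong\rho,\qquad
 \rho\otimes\rho\cong\bigoplus_{g\in G}g\oplus k|G|\,\rho .
\]
We then say that the category has type $G+k|G|$. Throughout, $G$ is abelian.

For $k=0$ these are the Tambara--Yamagami categories \cite{TY}. The case $k=1$
was studied by Evans and Gannon \cite{EG} and Izumi \cite{Izumi}, and Radchenko
and Wheeler realized it for every product of two cyclic groups \cite{RW}. Much
less is known for $k\ge2$. The type $C_3+6$ occurs, and Schopieray conjectures
that $k$ is unbounded on groups of odd order \cite{SchLie}. The possible values
of $k$ have been found for $C_1$ and $C_2$ by Ostrik \cite{Ostrik2,Ostrik}, for
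$C_3$ by Larson \cite{Larson}, for elementary abelian $2$-groups by Schopieray
\cite{Sch}, and for $C_4$ by Meng and Yu \cite{MY}. Schopieray, Wang and Yu
\cite{SWY} exclude odd $k\ge3$ when $|G|$ is odd. They also exclude all $k\ge1$
for groups of square order whose Sylow $2$-subgroup is sufficiently large in
terms of $|2G|$.

Our main result bounds $k$ for every group of order divisible by eight.

\begin{theorem}\label{thm:main}
Let $G$ be a finite abelian group with $8\mid |G|$, and let $k\ge1$. If there is
a fusion category over $\CC$ of type $G+k|G|$, then $k=1$ and the Sylow
$2$-subgroup of $G$ is generated by two elements.
\end{theorem}

The first two Frobenius--Schur indicators constrain the twists of the Drinfeld
center. They were used in this way in \cite{Ostrik,Larson}, and together with the
Galois pairing of central objects in \cite{DPW}. Those arguments estimate the
length of a sum of roots of unity. We apply the two indicators to the $2$-primary
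factor of the modular representation, which is integral at every odd prime. This
factor produces integral vectors of squared length eight, so that each indicator
gives linear relations with at most two unknown dimensions, however large $G$ and
$k$ are.

Section~\ref{sec:center} describes the center, and Section~\ref{sec:sylow}
constructs these vectors and relations. The argument then divides according to
the parity of the coefficients of a virtual character. The odd case, in
Section~\ref{sec:odd}, leads to $k=1$. The even case, in Section~\ref{sec:even},
is excluded by a count of objects with nonzero second indicator, in the spirit of
Brauer and Fowler \cite{BF}. Much of the work is needed because the invertible
objects are not known to lift to the center when $k\ge2$.

With the constructions mentioned above we obtain a classification.

\begin{theorem}\label{thm:classification}
Let $k\in\Z_{\ge0}$.
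\begin{enumerate}
\item If $G$ is a finite abelian $2$-group, the ring of type $G+k|G|$ is
categorifiable if and only if $k=0$, or $k=1$ and $G$ is generated by two
elements.
\item If $G=C_a\times C_b$ and $8\mid ab$, the ring of type $G+k|G|$ is
categorifiable if and only if $k\le1$.
\end{enumerate}
\end{theorem}

These assertions concern Grothendieck rings. We do not classify the categories
with $k=1$ up to tensor equivalence.

\section{Preliminaries}

\subsection{The modular representation}

Let $\C$ be a pseudo-unitary fusion category with its positive spherical
structure. Let $D=\dim\C$, let $\cZ$ be its Drinfeld center, let $F:\cZ\to\C$ be
the forgetful functor, and let $I$ be its adjoint. We write
$[X,Y]=\dim\Hom(X,Y)$ and $V=K_0(\cZ)\otimes\CC$. For $x\in V$, the coefficient
of a simple object $Z$ is $x(Z)$. Put
\[
 (x,y)=\sum_Zx(Z)y(Z),\qquad |x|^2=\sum_Z|x(Z)|^2 .
\]
Let $\A$ be the ring of algebraic integers. Integrality and congruences of
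vectors and matrices refer to their entries.

Let $T$ be the diagonal matrix of twists $\theta_Z$, and let
\[
 S_{XY}=\frac1{D\theta_X\theta_Y}\sum_Z[X^*\otimes Y,Z]\,\theta_Z\dim Z .
\]
If $N$ is the order of $T$, then
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto S$,
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto T$ defines a
unitary representation of $\SL_2(\Z/N)$ over $\Q(\zeta_N)$ \cite{NS}. Let
$\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$. By
\cite[Theorem~II]{DLN}, the diagonal matrices of $\SL_2(\Z/N)$ act by signed
permutation matrices $\mathsf G_a$, $a\in(\Z/N)^\times$, and
\[
 \sigma_a(S)=\mathsf G_aS=S\mathsf G_a^{-1},\qquad
 \mathsf G_aT\mathsf G_a^{-1}=T^{a^2}.
\]
The image of $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ is
$U=STS^{-1}=S^{-1}TS$. The matrices $S,T,U$ are symmetric, $S=(TUT)^{-1}$, and
$\sigma_a(U)=U^{1/a}$.

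The characters of the ring $V$ are $\chi_Z(x)=(Sx)(Z)/S_{\one Z}$. Thus, if
$\sN_x$ denotes multiplication by $x$, then $\sD_x=S\sN_xS^{-1}$ is diagonal with
entries $\chi_Z(x)$. Characters are integral on objects, so
\begin{equation}\label{eq:column}
 \text{$S^{\pm1}Z/S_{\one Z}$ is an integral vector, and $1/S_{\one Z}\in\A$.}
\end{equation}

Split $\SL_2(\Z/N)$ according to the $2$-part and the odd part of $N$, and write
$S=S_2S_o$, $T=T_2T_o$, $U=U_2U_o$. The matrices $T_2,U_2$ are powers of $T,U$,
and $S_2=(T_2U_2T_2)^{-1}$. All three are therefore symmetric, with entries in
$\Q(\zeta_{2^\infty})$.

Suppose that $Uy=y$ and that $\mathsf G_ay=\pm y$ for all $a$. Then there is a
sign $\epsilon$ such that
\begin{equation}\label{eq:bruhat}
 S_2T_2y=T_2^{-1}y,\qquad S_2^2y=\pm y,\qquad
 ST^2y=\epsilon\,T_o^{-1/2}S_2T_2^2y .
\end{equation}
The last identity holds because, modulo an odd number,
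$\left(\begin{smallmatrix}0&-1\\1&2\end{smallmatrix}\right)=
\left(\begin{smallmatrix}1&-1/2\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1/2&0\\1&2\end{smallmatrix}\right)$.

\subsection{Indicators and integrality}

For $X\in\C$ and $j\ge1$ put $\nu_j(X)=ST^jI(X)\in V$. By
\cite[Sections~2 and~5]{NS}, the coefficient $\nu_j(X)(Z)$ is the trace of the
rotation operator $E$ on $\Hom(F(Z),X^{\otimes j})$, and $E^j=\theta_Z^{-1}$.

Apply this to $\cZ$ itself, whose center is $\cZ\boxtimes\cZ^{\rm rev}$. Identify
$Y\boxtimes Z^*$ with the matrix unit in position $(Y,Z)$. The modular group then
acts by conjugation, and the induction of $X\in\cZ$ is $\sN_X$. Hence
\begin{equation}\label{eq:centralindicator}
 (U^j\sD_XU^{-j})_{Z\one}
 =\operatorname{Tr}\bigl(E\mid\Hom_\cZ(Z,X^{\otimes j})\bigr),\qquad
 E^j=\theta_Z^{-1}.
\end{equation}
The next proof adapts the indicator congruence behind the Cauchy theorems of
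\cite{KSZ,BNRW}.

\begin{lemma}\label{lem:local}
The matrices $S_2^{\pm1},T_2^{\pm1},U_2^{\pm1}$ have entries in $\A[\frac12]$.
The matrices $S_o^{\pm1}$ are integral at all primes above $2$.
\end{lemma}
\begin{proof}
Let $\mathfrak q$ be a prime of $\A$ above $p$, and let $T',U'$ be the
prime-to-$p$ parts of $T,U$. It suffices to show that $U'$ is
$\mathfrak q$-integral. We have $U'=\sN_x$, where $\sD_x=T'$. If $x$ is not
$\mathfrak q$-integral, choose a scalar $c\equiv0\pmod{\mathfrak q}$ such that
$y=cx$ is $\mathfrak q$-integral and nonzero modulo $\mathfrak q$. As $x$ has
finite order, $y^j\equiv0$ for all large $j$.

Take such a $j$ which is a power of $p$ and is congruent to $1$ modulo the order
of $T'$. Then $U^{j-1}$ lies in the $p$-primary factor and commutes with $\sD_y$.
So \eqref{eq:centralindicator} gives
\[
 (U^j\sD_yU^{-j})_{Z\one}=(U\sD_yU^{-1})_{Z\one}=\theta_Z^{-1}y(Z).
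\]
Since $\operatorname{Tr}(E)^j\equiv\operatorname{Tr}(E^j)$, the $j$th power of
the left side is congruent to
\[
 \theta_Z^{-1}\sum_Xy(X)^j[Z,X^{\otimes j}]\equiv\theta_Z^{-1}(y^j)(Z)\equiv0 .
\]
Thus $y\equiv0$, a contradiction.
\end{proof}

\subsection{Cyclotomic integers}

Put $\cO=\Z[\zeta_{2^\infty}]$. For $x\in\Q\cO$, let $\|x\|^2$ be the mean of
$|x|^2$ over the Galois conjugates of $x$. The roots of unity in $\cO$, taken up
to sign, form an orthonormal $\Z$-basis for this norm. In particular, a nonzero
$x\in\cO$ has $\|x\|\ge1$, with equality only for roots of unity. Two roots of
unity in $\cO$ are congruent modulo $2$ only if they agree up to sign. If they
are distinct, their difference is a unit of $\A[\frac12]$.

We fix an embedding $\ol\Q\to\ol\Q_2$, with prime $\p$. Congruences modulo $2$
and modulo $\p$ are taken in its valuation ring. Recall that $\cO$ has only one
prime above $2$.

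\section{The center of a near-group category}\label{sec:center}

From now on $\C$ has type $G+kn$, where $n=|G|$ and $k\ge1$. We write $G$
additively. After a Galois conjugation we may assume that $\C$ is pseudo-unitary
\cite[Lemma~3.1]{Sch}. Put
\[
 M=k^2n+4,\quad \Delta=nM,\quad d=\tfrac12(kn+\sqrt\Delta),\quad
 R=|G[2]|,\quad \Sigma=\bigoplus_{g\in G}g .
\]
The dimension $d$ of $\rho$ is irrational, and $D=d\sqrt\Delta=n(2+kd)$. Let
$\nu=\pm1$ be the second Frobenius--Schur indicator of $\rho$.

\subsection{Objects lying over the invertible objects}

We recall \cite[Section~3.1 and Proposition~3.1]{SWY}. The pointed part of $\C$
corresponds to an \'etale algebra $\one\oplus A$ in $\cZ$, with $A$ simple and
$F(A)=\one\oplus k\rho$. Its category of modules $\M$ is the center of $\C$
relative to $\Vect_G$. Its local modules form $\cZ(\Vect_G)$, with simple objects
$(g,\chi)\in\Gamma=G\times\widehat G$ of twist $\chi(g)$. Let $\Res:\M\to\cZ$
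forget the module structure. For each $g$ there is a unique
$\tilde g=(g,t_g)\in\Gamma$ whose restriction is not simple, and
\[
 \Res\tilde g=Y_g\oplus Y_g',\qquad F(Y_g)=g\oplus\ell_g\rho,\qquad
 F(Y_g')=g\oplus(k-\ell_g)\rho,
\]
with $Y_g\not\cong Y_g'$. We arrange that $\ell_g\le k/2$, so $Y_0=\one$ and
$Y'_0=A$. The other elements of $\Gamma$ fall into pairs
$x=(g,\chi)$, $x^\sharp=(h,\psi)$ with $g\ne h$. The two members of a pair have
the same simple restriction, which forgets to $g\oplus h\oplus k\rho$, and
different pairs have different restrictions. Every remaining simple object $W$ of
$\cZ$ has $F(W)=b_W\rho$. We call these objects \emph{residual}.

The map $\Res:\CC[\Gamma]\to V$ intertwines the modular representations
\cite[Section~4]{KO}. The orthogonal complement $V^-$ of its image is therefore
invariant. It is spanned by the residual objects and the $Y_g-Y_g'$.

Extend $\sharp$ by fixing each $\tilde g$. Since $\Res^t\Res=1+\sharp$, the
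involution $\sharp$ commutes with $S$ and $T$, so it is an isometry of $\Gamma$.
Also $\Gamma=\widehat G\oplus\widehat G^\sharp$. Hence $g\mapsto\tilde g$ is a
homomorphism, and the orthogonal complement of its image is $\ker(1+\sharp)$. It
follows that the common twist $\theta_g=t_g(g)$ of $Y_g,Y_g'$ is a quadratic form
whose bicharacter
\[
 B_g(h)=B(g,h)=\theta_{g+h}\theta_g^{-1}\theta_h^{-1}
\]
has radical $G[2]$.

Put $u=\one+A$, $v=\one-A$ and $w=2I(\rho)-kI(\Sigma)$. From
$S\one=(I(\Sigma)+dI(\rho))/D$ and the intertwining property we get
\begin{equation}\label{eq:uv}
 Su=I(\Sigma)/n,\qquad Sv=w/\sqrt\Delta .
\end{equation}
Thus $w\in V^-$, and \eqref{eq:bruhat} applies to $y=w$. From now on $\epsilon$
denotes the resulting sign. We have $w(Y_g)=2\ell_g-k$. For residual $W$ we have
$w(W)=2b_W$ and $S_{\one W}=b_W/\sqrt\Delta$.

\subsection{A character of degree \texorpdfstring{$k$}{k}}

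\begin{proposition}\label{prop:tau}
There are objects $I_\psi\in\cZ$, indexed by $\psi\in\widehat G$, a character
$g\mapsto k_g$ of degree $k$ containing the trivial character, and numbers
$\zeta_g$ with $\zeta_g^{2\operatorname{ord}(g)}=1$, such that
\begin{equation}\label{eq:tau}
 \tau_g:=\sum_\psi\psi(g)I_\psi
 =\tfrac12S\bigl(nk_g(Y_g+Y_g')+\zeta_g\sqrt{nM_g}\,(Y_g-Y_g')\bigr),
\end{equation}
where $M_g=|k_g|^2n+4$. Moreover, with $K_g=M/M_g$,
\begin{equation}\label{eq:K}
 k_g\sqrt{K_g}=\zeta_g(k-2\ell_g),\qquad K_g=1+n\ell_g(k-\ell_g).
\end{equation}
\end{proposition}
\begin{proof}
The center of $\M$ is $\cZ\boxtimes\cZ(\Vect_G)^{\rm rev}$
\cite[Corollary~3.30]{DMNO}. The induction of its unit is
$\bigoplus_x\Res(x)\boxtimes x^*$, a sum of $n^2+n$ distinct simple objects. By
\cite[Section~2.3 and Theorem~2.13]{Ostrik}, $K_0(\M)$ is commutative of rank
$n^2+n$. Its characters $\varphi$ correspond to the pairs $(Z_\varphi,x)$ with
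$Z_\varphi\subset\Res x$. The character $\varphi$ has formal codegree
$n/S_{\one Z_\varphi}$. It equals $\chi_{Z_\varphi}$ on free modules, and on
$\Gamma$ it is the monodromy with $x$, up to a fixed inversion. Orthogonality of
characters gives, for $y\in\M$,
\[
 \Res y=\frac1nS\sum_\varphi\ol{\varphi(y)}\,Z_\varphi .
\]

As $\dim\M=n^2+nd^2$, the $n$ nonlocal simple objects of $\M$ are half-braidings
on $\rho$, and $\widehat G$ permutes them simply transitively. If
$Z_\varphi=\Res x$, the codegree is $n^2$, so $\varphi$ vanishes on them. Choose
one of them, $y$, with $A\subset\Res y$. Let $\ol{\lambda_g},\ol{\lambda_g'}$ be
its values at the characters of $Y_g,Y_g'$. Label the restrictions $I_\psi$ of
the translates of $y$ so that $I_1=\Res y$ and
$\tau_g=S(\lambda_gY_g+\lambda_g'Y_g')$.

Orthogonality gives $\lambda_g\ol{\lambda_g'}=-n$. Put
$\zeta_g=\lambda_g/|\lambda_g|$. Since $y^*$ is a translate of $y$, the function
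$\zeta_g^2$ is a linear character. Put
\[
 k_g=(\lambda_g+\lambda_g')/n=(\tau_g,u)=\sum_\psi\psi(g)[I_\psi,A].
\]
Then $\lambda_g-\lambda_g'=\zeta_g\sqrt{nM_g}$, which proves \eqref{eq:tau}. At
$g=0$ we have $\lambda_0=d$, so the character has degree $k$. Finally
$(\tau_g,v)=-k_g$, because $\one\not\subset I_\psi$. By \eqref{eq:uv} this is the
first identity in \eqref{eq:K}. Taking absolute values gives the second.
\end{proof}

Let $G_0=\{g:\ell_g=0\}$. By \eqref{eq:K}, this is the kernel of the character
$k_g$, and $\zeta_h=1$ on $G_0$. For $h\in G_0$ we write $h$ for the invertible
object $Y_h$. Then $Y_h'=hA$, $\tau_h=\sD_hI(\rho)$, and
$\chi_{Y_g}(h)=\chi_{Y'_g}(h)=\ol{B(g,h)}$.

Let $G'\le G_0$ and $\phi\in\widehat{G'}$. A simple object $Z$ has \emph{class}
$\phi$ if $\chi_Z|_{G'}=\phi$. The part of $w$ of class $\phi$ is
\begin{equation}\label{eq:class}
 w^\phi=\frac{\sqrt\Delta}{|G'|}\,S\sum_{h\in G'}\ol{\phi(h)}\,hv .
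\end{equation}

\begin{lemma}\label{lem:Q}
Suppose $k\le n$, and put $Q=[G:G_0]$. Then $Q\mid k$. Each class
$\phi\in\widehat{G_0}$ contains at most $2Q$ residual objects $W$ with
$Q\nmid b_W$.
\end{lemma}
\begin{proof}
For $g\notin G_0$, \eqref{eq:K} shows that the algebraic integer $|k_g|^2$ is
rational and less than $1$. So $k_g=0$, whence $Q\mid k$ and $|\tau_g|^2=2n$.

The $Q$ objects $I_\psi$ with $\psi|_{G_0}=\phi$ add up to the part of $I(\rho)$
of class $\phi$. Each differs from their mean by
$\frac1n\sum_{g\notin G_0}\ol{\psi(g)}\tau_g$. The squared lengths of these
differences add up to $2(Q-1)$. An object $W$ of class $\phi$ with $Q\nmid b_W$
contributes at least $1-1/Q$ to this sum.
\end{proof}

\subsection{The second indicator}

A computation in $\CC[\Gamma]$ gives
\begin{equation}\label{eq:nuSigma}
 \nu_2(\Sigma)(Y_g)=\sum_{2y=g}\ol{t_g(y)}=
 \begin{cases}R\,\ol{\omega'(g)}&g\in2G,\\0&g\notin2G,\end{cases}
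 \qquad \omega'(2y):=\theta_y^2 .
\end{equation}
For $h\in G_0$ the space $\Hom(h,\rho\otimes\rho)$ is a line. We may therefore
write $\nu_2(\rho)(h)=\nu\,\ol{\omega(h)}$, with $\omega(h)^2=\theta_h$. The
following is a version of the quadratic law familiar from \cite{EG,Izumi}.

\begin{lemma}\label{lem:omega}
There is a bicharacter $\langle\ ,\ \rangle$ on $G_0\times G$ such that
\[
 \omega(g+h)=\omega(g)\omega(h)\langle g,h\rangle,\qquad
 \langle h,h\rangle=\theta_h\qquad(g,h\in G_0).
\]
If $h\in G_0$ has order two, then $\langle h,\cdot\,\rangle\ne1$.
\end{lemma}
\begin{proof}
Take $\C$ strict. Fix a nonzero $\eta:\one\to\rho\otimes\rho$ and isomorphisms
$l_g:g\otimes\rho\to\rho$. Define $\pi_{g,h}:g\otimes h\to g+h$ by
$l_{g+h}(\pi_{g,h}\otimes\id)=l_g(\id\otimes l_h)$; these maps are associative.
For $g\in G_0$ with half-braiding $c_{g,-}$, define the bicharacter by
$\pi_{h,g}c_{g,h}=\langle g,h\rangle\pi_{g,h}$. Then
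$\langle g,g\rangle=\theta_g$.

Put $f_g=(l_g\otimes\id)(\id\otimes\eta)$ and $r_g=l_gc_{g,\rho}^{-1}$. The
inverse rotation sends $f_g$ to $\nu(\id\otimes r_g)(\eta\otimes\id)$. Hence
$(\id\otimes r_g)(\eta\otimes\id)=\omega(g)f_g$. Naturality of $c_{g,-}$ gives
\[
 r_{g+h}(\id\otimes\pi_{g,h})=r_g(r_h\otimes\id)(\id\otimes c_{g,h}).
\]
Compose both sides with $\eta$, and use
$f_{g+h}\pi_{h,g}=(l_h\otimes\id)(\id\otimes f_g)$. The result is
$\omega(g+h)\pi_{g,h}=\omega(g)\omega(h)\pi_{h,g}c_{g,h}$, as required.

Suppose that $h$ has order two and $\langle h,\cdot\,\rangle=1$. Then
$\one\oplus h$ is an \'etale algebra. In the de-equivariantization of $\C$, the
object $\rho$ splits into two simple objects $\rho_\pm=(\rho,\pm l_h)$ of
dimension $d/2$. Each $l_g$ is a morphism of modules, so all $n/2$ invertible
objects fix $\rho_+$. The dimension of $\rho_+\otimes\rho_+^*$ then lies in
$\frac n2+\frac d2\Z$. But it equals $\frac n4+\frac{kn}4d$, and $d$ is
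irrational.
\end{proof}

\section{The Sylow 2-subgroup}\label{sec:sylow}

Assume henceforth that $8\mid n$. Then $M/4$ is odd and prime to $k$. Let $P$ be
the Sylow $2$-subgroup of $G$, and put
\[
 m=|P|,\quad H=P\cap G_0,\quad q=[P:H],\quad s=|H[2]|,\quad e=[P:H+2P].
\]
Let $H^\perp\le\widehat P$ be the annihilator of $H$. The map $g\mapsto B_g$
sends $P$ onto the group of squares $\widehat P^2$, with kernel $P[2]$. Note that
$\sqrt\Delta/(2\sqrt m)$ is a $\p$-unit.

\subsection{A modulus}

We call $\C$ \emph{flat} if $k_g=0$ for all $g\in P\setminus H$. This includes
the case $H=P$. If $\C$ is flat, put $\Phi=\sqrt M/2$. Otherwise define $\Phi$ by
the next lemma. In both cases $\Phi$ is a nonunit of $\A[\frac12]$, is prime to
$k$, and divides $\sqrt{K_g}$ for all $g\in P\setminus H$. Congruences modulo
$\Phi$ and its divisors are taken in $\A[\frac12]$.

\begin{lemma}\label{lem:Phi}
Suppose that $\C$ is not flat. There are an odd integer $J\ge3$, a positive
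integer $\kappa\equiv k\pmod2$, and a positive integer $\Phi$, with
$\Phi^2\mid K_g\mid M/4$ for all $g\in P\setminus H$, such that
$k\ge\kappa(\kappa^2n+3)$. If $J=3$, equality holds and $\Phi=\kappa^2n+1$. If
$J\ge5$, then $\Phi>\kappa^4n^2$.
\end{lemma}
\begin{proof}
Consider the $g\in P$ with $k_g\ne0$. By \eqref{eq:K}, $K_g$ is odd and
$\sqrt{K_g}\in\Q\cO$. Hence $K_g$ is a square and $|k_g|\in\Z$. Define
$\delta_g>0$ by $2\sinh\delta_g=|k_g|\sqrt n$, so that
$2\cosh\delta_g=\sqrt{M_g}$. The numbers $\exp(2\delta_g)$ are units of norm one
in $\Q(\sqrt\Delta)$. The $\delta_g$ thus generate a group $\Z\delta$ with
$\delta>0$. Write $\delta_0=J\delta$; then $J>1$.

Write $\delta_0=2a\delta_g\pm r$ with $a\in\Z$ and $0\le r\le\delta_g$. Modulo
$2\cosh\delta_g$ we have $2\cosh\delta_0\equiv\pm2\cosh r$. So $M_g$ divides the
integer $4\cosh^2r$, which forces $r=\delta_g$. Every $\delta_0/\delta_g$ is
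therefore an odd integer, and $J$ is odd.

The numbers $\exp(2\delta_g)-1$ generate the same ideal as $\exp(2\delta)-1$.
Hence $2\sinh\delta=\kappa\sqrt n$, where $\kappa=\gcd_g|k_g|$. Now
$k/\kappa=\sinh(J\delta)/\sinh\delta$ is congruent to $J$ modulo $n$, and it is
at least $\sinh(3\delta)/\sinh\delta=\kappa^2n+3$. Finally,
\[
 \frac{\cosh J\delta}{\cosh\delta}
 =\prod_{0<i<J/2}\bigl(\kappa^2n+4\cos^2(\pi i/J)\bigr).
\]
Let $\Phi$ be the product of the factors with $\gcd(i,J)=1$. It is an integer,
and it divides $\cosh(J\delta)/\cosh(J'\delta)$ for every proper divisor $J'$ of
$J$. The case $k_g=0$ is covered because then $K_g=M/4$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $\C$ is not flat. Let $\Phi'$ be a positive integer dividing $\Phi$,
let $0\ne\beta\in\cO$, and let $a\in\cO$ be zero or a root of unity. If
$2a\equiv k\beta\pmod{\Phi'}$, then one of the following holds:
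\begin{enumerate}
\item $J=3$ and $\Phi'\le1+\kappa\|\beta\|$;
\item $J\ge5$ and $\Phi'\le n+\|\beta\|^2$;
\item $J=3$, $k=n+3$, and $\beta$ is a root of unity.
\end{enumerate}
If $\Phi'=\Phi$ and $\|\beta\|\le n-1$, then \textup{(3)} holds.
\end{lemma}
\begin{proof}
If $J=3$, then $k\equiv2\kappa$, so $\Phi'$ divides $a-\kappa\beta$. This gives
(1), or (3) if the difference is zero. Let $J\ge5$. We may assume
$\|\beta\|<\Phi'$, and then $a\ne0$. The element $\beta/a$ is congruent to a
rational integer, so its other coordinates vanish. Since $k^2n\equiv-4$, the
positive integer $n+(\beta/a)^2$ is divisible by $\Phi'$. The last assertion
follows from Lemma~\ref{lem:Phi}.
\end{proof}

\subsection{Three Gauss sums}

For $\phi\in\widehat H$ put
\[
 \mu_\phi=\frac1{\sqrt m}\sum_{h\in H}\ol{\phi(h)\theta_h},\qquad
 \alpha_\phi=\frac1{\sqrt m}\sum_{h\in H}\ol{\phi(h)\omega(h)},\qquad
 \gamma_\phi=\frac R{\sqrt m}\sum_{h\in H\cap2P}\ol{\phi(h)\omega'(h)} .
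\]
Let $H_1,H_2,H_3$ be the radicals of the bicharacters of $\theta|_H$, $\omega|_H$
and $\omega'|_{H\cap2P}$. Each sum is nonzero exactly when its summand is trivial
on the corresponding radical. It is then a root of unity in $\cO$ times $\mu$,
$\alpha$ or $\gamma$, where
\begin{equation}\label{eq:gauss}
 \mu^2=|H_1|/q,\qquad\alpha^2=|H_2|/q,\qquad\gamma^2=Re|H_3|/q .
\end{equation}
Here we used $|H\cap2P|=e|H|/R$.

\begin{lemma}\label{lem:gauss}
The groups $H_2,H_3$ lie between $2H_1$ and $H_1$, and $\theta$ is trivial on
both. Moreover:
\begin{enumerate}
\item $\alpha\le1$ and $\mu/\sqrt s\le\alpha\le\mu\le\gamma\le\sqrt m$;
\item if $\gamma=\mu$, then $H=P$ is elementary abelian;
\item if $\mu\ge1$, then $q\le\sqrt m$;
\item if $\alpha=\mu=1$, then $H_2=H$, $m=q^2$ and $H^\perp\cong H$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B=\langle\ ,\ \rangle^2$ on $H$, so $H_1=\{h\in H:2h\in H_2\}$. The
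group $H_3$ consists of the $g\in H\cap2P$ with $B(g,y)=1$ whenever $2y\in H$.
Also $\theta_{2y}=B(2y,y)$. This proves the first assertion.

By Lemma~\ref{lem:omega}, $h\mapsto\langle h,\cdot\,\rangle$ embeds $H_2$ in
$H^\perp$, so $\alpha\le1$. The bound $\gamma\le\sqrt m$ is the trivial one. The
other inequalities follow from \eqref{eq:gauss} and $|2H_1|=|H_1|/s$. If
$\gamma=\mu$, then $e=1$, so $H=P$, and $H_3=2P\cap P[2]$ is trivial. If
$\alpha=\mu=1$, then $H_1=H_2$, so $H/H_2$ has no element of order two. Thus
$H=H_2$ has order $q$.
\end{proof}

\subsection{Short vectors}

For $g\in P$ let $f(g)\in\Z_2$ be the square root of $K_g$ congruent to $1$
modulo $4$, regarded as an algebraic number. Put
\[
 c_g=f(g)k_g,\qquad v_g=\frac{f(g)}{\sqrt{K_g}}\,\zeta_g(Y_g-Y_g').
\]
Then $(w,v_g)=-2c_g$. For $h\in H$ we have $c_h=k$ and $v_h=hv$. Let $\E$ be the
span of the $v_g$, $g\in P$. For $\psi\in\widehat P$ define
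\[
 c^\psi=\frac1m\sum_{g\in P}\ol{\psi(g)}c_g,\qquad
 z_\psi=\frac2{\sqrt m}\,S_2\sum_{g\in P}\ol{\psi(g)}v_g .
\]
The function $c$ is constant on cosets of $H$. So $c^\psi=0$ unless
$\psi\in H^\perp$, and $\sum_\psi c^\psi=k$. If $\C$ is flat, then $c^\psi=k/q$
for all $\psi\in H^\perp$.

\begin{proposition}\label{prop:short}
The $c^\psi$ are integers. The $z_\psi$ are mutually orthogonal vectors in $V^-$
with coefficients in $\cO$, and
\[
 \sum_Z\|z_\psi(Z)\|^2=8 .
\]
They are fixed by $T_o$ and by multiplication by $H[2]$. There is a $\p$-unit
$\varepsilon$ such that
\[
 z_\psi(Y_g)\equiv\varepsilon\,c^{\psi B_g}\pmod2\qquad(g\in P).
\]
The coefficients at objects other than $Y_g,Y_g'$ with $g\in P$ are divisible
by $2$.
\end{proposition}
\begin{proof}
We have $K_g=1+n(k^2-|k_g|^2)/M_g$, where the quotient $(k^2-|k_g|^2)/M_g$ is an
integer and $M_g/4$ is odd. Hence
\[
 f(g)\equiv1+\tfrac n8\bigl(k^2-|k_g|^2\bigr)\pmod m .
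\]
The right side is a virtual character. So $f$ has $\p$-integral Fourier
coefficients, and therefore so has $c$. Now $f(g)\in\Z$ whenever $k_g\ne0$, and
$f(g)$ depends only on the integer $|k_g|^2$. Thus $c_g\in\cO$ and
$\sigma_a(c_g)=c_{ag}$ for odd $a$. It follows that $c^\psi\in\frac1m\Z$, and so
$c^\psi\in\Z$.

For the same reason $\frac1m\sum_{g\in P}\ol{\psi(g)}f(g)\tau_g$ is
$\p$-integral. Apply $2S_o^{-1}$, using Lemma~\ref{lem:local} and \eqref{eq:tau}:
\[
 \frac{\sqrt\Delta}{2\sqrt m}\,z_\psi
 +\frac nm\sum_{g\in P}\ol{\psi(g)}c_g\,S_2\Res\tilde g\equiv0\pmod2 .
\]
The coefficient of $S_2\Res\tilde g$ at $Y_h$ is $\ol{B(g,h)}/m$ for $h\in P$. It
is zero at the other $Y_h$ and at residual objects. This gives the congruences
and shows that $z_\psi$ is $\p$-integral. It is integral at odd primes by
Lemma~\ref{lem:local}. Orthogonality and $|z_\psi|^2=8$ follow from unitarity,
and we average the latter over Galois conjugates.

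The $v_g$ are fixed by $T_o$, hence so is $z_\psi$. For $h\in H[2]$, the matrix
$\sN_h$ commutes with $U$ and $T_o$, hence with $S_o$. Also
$\sN_hSv_g=S\sD_hv_g=Sv_g$. Thus $\sN_hz_\psi=z_\psi$.
\end{proof}

\begin{proposition}\label{prop:relations}
Let $\psi\in\widehat P$ and $\phi=\psi|_H$. Then, modulo $\Phi$,
\begin{align}
 \tfrac14(z_\psi,T_2w)&\equiv-k\mu_\phi,\label{eq:R1}\\
 \tfrac14(z_\psi,T_2^2w)&\equiv\epsilon(2\nu\alpha_\phi-k\gamma_\phi).
 \label{eq:R2}
\end{align}
Both become equalities when the left side is averaged over all $\psi$ extending
$\phi$. If $\C$ is flat, \eqref{eq:R1} is an equality for every $\psi$.
\end{proposition}
\begin{proof}
The left sides are
$\frac1{2\sqrt m}\sum_g\ol{\psi(g)}(v_g,S_2T_2^jw)$ for $j=1,2$. By
\eqref{eq:bruhat},
\[
 (v_g,S_2T_2w)=-2\ol{\theta_g}c_g,\qquad
 (v_g,S_2T_2^2w)=\epsilon\bigl(v_g,\,2\nu_2(\rho)-k\nu_2(\Sigma)\bigr).
\]
The vector $2\nu_2(\rho)-k\nu_2(\Sigma)$ lies in $V^-$. So the terms with
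$g\in H$ give the right sides, by \eqref{eq:nuSigma} and the definition of
$\omega$.

The other terms disappear on averaging. They are divisible by $\sqrt{K_g}$,
because
\[
 (v_g,S_2T_2^jw)=\sqrt\Delta\,(v,U_2^jS_2Sv_g)
\]
and $\sqrt{nM_g}\,Sv_g$ is integral by \eqref{eq:tau}. In the flat case $c_g=0$
for $g\notin H$.
\end{proof}

Let $\Psi=\{\psi:c^\psi\text{ is odd}\}\subset H^\perp$. We distinguish two cases
according to whether $\Psi$ is empty.

\section{The odd case}\label{sec:odd}

Throughout this section $\Psi\ne\emptyset$. For $\psi\in H^\perp$ put
$\cQ_\psi=\{g\in P:\psi B_g\in\Psi\}$. This is a union of cosets of $P[2]$ inside
the group $P_0=\{g\in P:B_g\in H^\perp\}$, which has order $qs$. If
$\psi\in\Psi$, then $\cQ_\psi$ contains $P[2]$.

Suppose that $\cQ_\psi\ne\emptyset$. By Proposition~\ref{prop:short}, $z_\psi$
has $2|\cQ_\psi|$ coefficients which are $\p$-units, all congruent modulo $2$.
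Hence
\begin{equation}\label{eq:R4}
 R\le|\cQ_\psi|\le4,
\end{equation}
and these coefficients are $\pm\xi$ for one root of unity $\xi$. If
$|\cQ_\psi|=4$, all other coefficients vanish. If $|\cQ_\psi|=2$, there is
exactly one more nonzero coefficient, at a residual object; call its twist
$\vartheta$. Put
\[
 A_j=\frac12\sum_{h\in\cQ_\psi\cap H}z_\psi(h)\theta_h^j .
\]
For $g\in P\setminus H$ we have $w(Y_g)\equiv0\pmod\Phi$ by \eqref{eq:K}. So
Proposition~\ref{prop:relations} gives, after eliminating the residual object if
there is one,
\begin{align}
 A_1\equiv\mu_1,\quad 2\nu\alpha_1&\equiv k(\gamma_1-\epsilon A_2)
 &&\text{if }|\cQ_\psi|=4,\label{eq:four}\\
 2\nu\alpha_1&\equiv k\bigl(\gamma_1-\epsilon A_2+\epsilon\vartheta(A_1-\mu_1)\bigr)
 &&\text{if }|\cQ_\psi|=2.\label{eq:two}
\end{align}

\begin{lemma}\label{lem:n+3}
Suppose that $H^\perp$ is cyclic and $q\ge4$. Then alternative \textup{(3)} of
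Lemma~\ref{lem:small} does not occur.
\end{lemma}
\begin{proof}
In that alternative $k=n+3$ is odd, so no $k_g$ vanishes. Thus $|c_g|=n+1$ for
all $g\in P\setminus H$, and
\[
 \sum_\psi(c^\psi)^2=(n+1)^2+4(n+2)/q .
\]
This integer is odd, since $\sum c^\psi=k$. So $q=4$ and $|\Psi|\equiv3\pmod4$.
By \eqref{eq:R4}, a coset of $\widehat P^2$ contains at most $4/R$ elements of
$\Psi$. But $H^\perp$ meets only one coset if $R=2$, and at most two if $R=4$.
Hence $|\Psi|\le2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
If $R=4$, then $H=P$.
\end{lemma}
\begin{proof}
Suppose $H\ne P$, so that $\gamma>\mu$. For $\psi\in\Psi$ we have
$\cQ_\psi=P[2]$ and $A_2=\pm\xi s/2$. For $g\in P_0$, the character
$\psi B_g^{-1}$ has the set $g+P[2]$ in place of $P[2]$. By \eqref{eq:four} its
value of $A_2$ is congruent to the previous one, and so is nonzero. Thus $g+P[2]$
meets $H$. It follows that $P_0=H_1+P[2]$, and comparing orders gives $\mu=s/2$.
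If $s=1$, then $H=0$ and $m=4$. So $s\in\{2,4\}$.

Assume that $\C$ is not flat. The element
$\beta=(\gamma_1-\epsilon A_2)/\alpha\in\cO$ is nonzero, and
Lemma~\ref{lem:gauss} gives $\|\beta\|\le\sqrt{2n}+2\le n-1$. Hence alternative
(3) of Lemma~\ref{lem:small} holds. Since $\beta$ is a unit and
$\gamma_1/\alpha\equiv0\pmod\p$, we get $\alpha=s/2$. Therefore $s=2$ and
$\alpha=\mu=1$. By Lemma~\ref{lem:gauss}(4), $H^\perp$ is cyclic of order
$\sqrt m\ge4$. This contradicts Lemma~\ref{lem:n+3}.

Assume that $\C$ is flat. Then $k/q$ is odd and $\Psi=H^\perp$, so $H^\perp$
meets $\widehat P^2$ trivially. As $P$ has rank two and $m\ge8$, this forces
$q=s=2$. The two characters in $\Psi$ give congruent roots of unity $A_2$, which
are therefore equal. Averaging \eqref{eq:R2} yields
$\nu\alpha_1=\frac k2(\gamma_1-\epsilon A_2)$, a $\p$-unit. So $\alpha=\mu=1$ and
$m=q^2=4$, a contradiction.
\end{proof}

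\begin{lemma}\label{lem:cyclic}
If $R=2$, then $H=P$.
\end{lemma}
\begin{proof}
Suppose $H\ne P$. As $P$ is cyclic, $H=qP$, $H_1=H[2q]$ and $H_2=H_3=H[q]$. In
particular $\gamma=2\alpha$.

First let $|H|>q$. Then $\alpha=1$, $\mu=\sqrt2$ and $P_0=H_1$. On $H_2=2H_1$ we
have $\omega(2h)=\theta_h^2=1$, so $\alpha_1$ is a root of unity. Take
$\psi\in\Psi$. If $|\cQ_\psi|=4$, then $A_2\in\{0,\pm2\xi\}$. If $|\cQ_\psi|=2$,
then $A_1=A_2=\pm\xi$. In both cases \eqref{eq:four} or \eqref{eq:two} reads
$2\nu\alpha_1\equiv k\beta$, with $\beta\equiv0\pmod\p$ and $\|\beta\|<6$. Here
$\beta\neq0$ because $\alpha_1\ne0$. By Lemma~\ref{lem:small}, $\C$ is flat.

So $\Psi=H^\perp$, and \eqref{eq:R4} gives $q=2$ and $|\cQ_\psi|=4$. Again the
two values of $A_2$ are congruent, hence equal. Averaging gives
$2\nu\alpha_1=k(\gamma_1-\epsilon A_2)$. The right side is divisible by $4$,
which is impossible.

Now let $|H|\le q$, so that $q\ge4$. Then $|H^\perp\cap\widehat P^2|\ge4$, and
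\eqref{eq:R4} shows that $\C$ is not flat. Here $H_2=H$, so $\theta$ is trivial
on $H$, $A_1=A_2$ and $\mu_1=\alpha$. Take $\psi\in\Psi$. If $|\cQ_\psi|=2$,
replace $\psi$ by $\psi B_g^{-1}$ with $g\in P_0\setminus(H+P[2])$, so that
$A_1=A_2=0$. Such a $g$ exists because $|P_0|=\min(2q,m)$. If $|\cQ_\psi|=4$, put
$\vartheta=1$. In both cases
\[
 2\nu\alpha_1\equiv k(\gamma_1-\epsilon\vartheta\mu_1).
\]
The element $(\gamma_1-\epsilon\vartheta\mu_1)/\alpha\in\cO$ is nonzero, of norm
at most $3$. Lemmas~\ref{lem:small} and~\ref{lem:n+3} give a contradiction.
\end{proof}

\begin{proposition}\label{prop:odd}
If $\Psi\ne\emptyset$, then $R\le4$ and $k=1$.
\end{proposition}
\begin{proof}
We have $R\le4$ by \eqref{eq:R4}, and $H=P$ by the last two lemmas. Then
$\Psi=\{1\}$ and $k=c^1$ is odd. Moreover \eqref{eq:four} or \eqref{eq:two} is an
equality, $\alpha_1$ is a root of unity, and $A_j,\mu_1,\gamma_1\in\cO$. Hence
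$k\mid2$.
\end{proof}

\section{The even case}\label{sec:even}

In this section we suppose, for contradiction, that $\Psi=\emptyset$. In
particular $k$ is even.

\subsection{Pairs of residual objects}

\begin{lemma}\label{lem:mu}
We have $\mu\ge1$.
\end{lemma}
\begin{proof}
Since $E^2=\theta_Z^{-1}$, every $X\in\C$ satisfies
$\nu_2(X)\equiv T_o^{-1/2}I(X\otimes X)\pmod\p$. Thus $\nu_2(\Sigma)\equiv0$ and
$\nu_2(\rho)\equiv T_o^{-1/2}I(\Sigma)$. By \eqref{eq:bruhat},
$\frac12S_2T_2^2w\equiv I(\Sigma)$. Applying $S_o^{-1}$ gives
\[
 \tfrac12\sqrt\Delta\,U_2^2v\equiv nS_2u\pmod\p .
\]
The right side has the odd coefficient $n/m$ at the $2m$ objects $Y_g,Y_g'$ with
$g\in P$. So $\sqrt m\,U_2^2v$ has coefficients in $\cO$, nonzero at these
objects. Its squared length is $2m$. Therefore
\[
 \sqrt m\,U_2^2v=\sum_{g\in P}\eta_g(Y_g-Y_g')
\]
with roots of unity $\eta_g$.

For $h\in H$, pair this vector with $S(hv)=\sD_hw/\sqrt\Delta$, which is an
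eigenvector of $U_2$ with eigenvalue $\theta_h$. We get
\[
 \sum_{g\in P}\eta_g(k-2\ell_g)\ol{B(g,h)}=k\sqrt m\,\theta_h^2 .
\]
It follows that $\sum_{g\in H}\eta_g\ol{B(g,h)}=\sqrt m\,\theta_h^2$. This is
immediate if $\C$ is flat. Otherwise the two sides are congruent modulo $\Phi$,
and their difference has norm at most $m/2+\sqrt m<\Phi$. There are $|H|/|H_1|$
distinct characters $B_h|_H$. Parseval's identity gives $m|H|/|H_1|\le|H|^2$,
which is the assertion.
\end{proof}

\begin{proposition}\label{prop:pairs}
For every $\psi\in\widehat P$,
\[
 z_\psi=2\xi_WW+2\xi_{W'}W',
\]
where $W,W'$ are residual, $\theta_{W'}=-\theta_W\in\cO$, and $\xi_W,\xi_{W'}$
are roots of unity. These $2m$ objects are distinct, and each satisfies
$b_W^2\mid M/4$. If $c^\psi\ne0$, the two twists are $\pm1$, and $b_W\mid c^\psi$
for the object $W$ of twist $1$.
\end{proposition}
\begin{proof}
The vector $z_\psi/2\in V^-$ is integral of squared length $2$. By
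Lemma~\ref{lem:mu}, $H$ contains an involution, which fixes $z_\psi$. A nonzero
coefficient at some $Y_g$ would thus give four nonzero coefficients. So $z_\psi$
is supported on residual objects, and $S_2\E\perp\E$. Since
$U_2=T_2^{-1}S_2^{-1}T_2^{-1}$, also $U_2\E\perp\E$; that is,
$T_2S_2\E\perp S_2\E$. This gives the form of $z_\psi$ and the disjointness of
the supports. The $2m$ objects span
\begin{equation}\label{eq:span}
 S_2\E\oplus T_2S_2\E=S_2\E\oplus T_2^{-1}S_2\E .
\end{equation}

For $W$ in the support of $z_\psi$, Fourier inversion gives
\begin{equation}\label{eq:entry}
 (S_2v_g)(W)=\psi(g)\xi_W/\sqrt m,\qquad (S_2W)(\one)=\xi_W/(2\sqrt m).
\end{equation}
The vector $S_2W=S_o^{-1}SW$ is $b_W/\sqrt\Delta$ times a $\p$-integral vector.
By \eqref{eq:entry}, $b_W$ is odd.

Let $p$ be an odd prime dividing $n$, with Sylow subgroup $G_p$. By
\eqref{eq:span}, $S_2W\in S_2^2\E+T_2^{-1}S_2\E$. The signed permutation $S_2^2$
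sends $\Res\tilde g$ to $\Res(-\tilde g)$ for $g\in P$. So $S_2W$ vanishes at
$Y_g,Y_g'$ for $g\notin P$. By \eqref{eq:tau},
\[
 \Bigl(\frac1{|G_p|}\sum_{g\in G_p}\tau_g,\;S^{-1}S_2W\Bigr)
 =\frac{\sqrt\Delta\,\xi_W}{2\sqrt m\,|G_p|}.
\]
The first vector is integral, and the second has coefficients in
$(b_W/\sqrt\Delta)\A[\frac12]$. Hence $b_W$ divides $\Delta/|G_p|$, so
$p\nmid b_W$. As $b_W^2\mid\Delta$ by \eqref{eq:column}, we conclude that
$b_W^2\mid M/4$.

Finally, $4\xi_WW=z_\psi+\theta_W^{-j}T_2^jz_\psi$ for $j=\pm1$. Since
$S_2T_2^jS_2w=U_2^jS_2^2w=S_2^2w=\pm w$, we obtain
\[
 \xi_W(S_2w)(W)=\mp\sqrt m\,c^\psi(1+\theta_W^{-j}),
\]
with a sign independent of $j$. If $c^\psi\ne0$, this forces $\theta_W=\pm1$. On
the other hand $(S_2w)(W)=\sqrt\Delta\,(v,S_2SW)\in b_W\A[\frac12]$. This proves
the last assertion.
\end{proof}

In particular these $b_W$ are odd and prime to $k$. The left sides of
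\eqref{eq:R1} and \eqref{eq:R2} are now
\begin{equation}\label{eq:pair}
 \theta_W(\xi_Wb_W-\xi_{W'}b_{W'})\qquad\text{and}\qquad
 \theta_W^2(\xi_Wb_W+\xi_{W'}b_{W'}).
\end{equation}

\begin{lemma}\label{lem:flat}
The category $\C$ is flat.
\end{lemma}
\begin{proof}
Suppose not. Then $\kappa\ge2$, $k\ge70$ and $\gamma>\mu\ge1$. Choose $\phi$ with
$\gamma_\phi\ne0$. By the averaged form of \eqref{eq:R2}, there are an extension
$\psi$ of $\phi$ and an object $W$ in the support of $z_\psi$ with
$b_W\ge\gamma(k-2)/2$. Put $\Phi'=\gcd(b_W,\Phi)$. The least common multiple of
$b_W$ and $\Phi$ is at most $\sqrt M/2$, so
\[
 \Phi'\ge0.9\,\gamma\,\Phi/\sqrt n .
\]
Add $\theta_W$ times \eqref{eq:R1} to \eqref{eq:R2}. This gives
$2\nu\alpha_\phi/\alpha\equiv k\beta\pmod{\Phi'}$, where
$\beta=(\gamma_\phi+\epsilon\theta_W\mu_\phi)/\alpha$ is a nonzero element of
$\cO$. Since $\alpha^2\ge1/q\ge n^{-1/2}$, we have
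$\|\beta\|\le2\gamma n^{1/4}$.

Now apply Lemma~\ref{lem:small}. Alternative (1) gives
$0.9\,\kappa^2\gamma\sqrt n\le1+2\kappa\gamma n^{1/4}$. Alternative (2) gives
$14\gamma n^{3/2}\le n+4\gamma n$, because $\gamma\le\sqrt n$. Both are false for
$n\ge8$. Alternative (3) is impossible as $k$ is even.
\end{proof}

Thus $c^\psi=k/q$ for $\psi\in H^\perp$, and $2q\mid k$.

\begin{proposition}\label{prop:dichotomy}
One of the following holds.
\begin{enumerate}
\item $k=2$, $H=P$, $R=4$ and $\mu_1\ne0$. The vector $z_1$ involves an object of
twist $1$ and an object $W$ of twist $-1$, with $b_W\in\{3,5\}$.
\item $\gamma\ge4$ is an integer. There are $b=k\gamma/2\pm1$ and $h\in H$ such
that $b^2\mid M/4$ and $b$ divides every coefficient of $w^\phi$, where
$\phi=\ol{\langle\,\cdot,h\rangle}\in\widehat H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Reducing the equality \eqref{eq:R1} modulo $2$ gives $\xi_{W'}=\pm\xi_W$. So
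$k\mu\in\Z$, and $\mu$ is a power of $2$.

Let $\psi\in H^\perp$, and let $W$ be the object of twist $1$ in $z_\psi$. Then
$b_W$ divides $k$ and is prime to it, so $b_W=1$. Adding the two relations gives
\begin{equation}\label{eq:star}
 2\xi_W=2\epsilon\nu\alpha_1-k(\mu_1+\epsilon\gamma_1),
\end{equation}
at first modulo $\Phi$. Hence $\xi_W$ is independent of $\psi\in H^\perp$, and
averaging shows that \eqref{eq:star} is an equality. We have
$k\mu/2\equiv0\pmod\p$, because either $4\mid k$, or $q=1$ and $\mu^2=R$. So
$\alpha_1$ is a $\p$-unit. Consequently $\alpha=1$, and $\alpha_\phi\ne0$ exactly
when $\phi=\ol{\langle\,\cdot,h\rangle}$ for some $h\in H$.

Suppose that $\mu_1\ne0$ and $\gamma\ne\mu$. Then
$\|\mu_1+\epsilon\gamma_1\|\ge\mu$, so \eqref{eq:star} gives $k\mu\le4$. If
$\mu=1$, Lemma~\ref{lem:gauss} shows that both suppositions hold and that
$q\ge4$. Then $k\ge8$, a contradiction. So $\mu\ge2$ in every case. Under the two
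suppositions we therefore have $k=\mu=2$, $q=1$ and $R=4$. Equation \eqref{eq:R1}
now gives (1).

Suppose instead that $\mu_1=0$ or $\gamma=\mu$. By Lemma~\ref{lem:gauss},
$H_3\ne H_1$ and $\gamma^2\ge8$. So there is $\phi$ with $\gamma_\phi\ne0$ and
$\mu_\phi=0$. For every extension $\psi$ of $\phi$, \eqref{eq:R1} gives
$\xi_Wb_W=\xi_{W'}b_{W'}$. Put $\beta=\nu\alpha_\phi-k\gamma_\phi/2$, a nonzero
element of $\cO$. By \eqref{eq:R2}, each of these $b_W$ divides $\beta$, so
$b_W\le\|\beta\|$. Moreover $\epsilon\beta$ is the average of the numbers
$\xi_W\theta_W^2b_W$. Hence they all have the same value $b_W=b$, and $\beta/b$
is a root of unity.

As $b$ is odd and $k\gamma_\phi/2\equiv0\pmod2$, we get
$\alpha_\phi=\pm\beta/b$. Thus $\alpha_\phi\ne0$ and $b=k\gamma/2\pm1$. In
particular $\gamma$ is an integer. By \eqref{eq:class},
\begin{equation}\label{eq:wphi}
 w^\phi=\frac{\sqrt\Delta}{2\sqrt m}\sum_{\psi|_H=\phi}S_2^{-1}Sz_\psi .
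\end{equation}
This is divisible by $b$, by \eqref{eq:column} and Lemma~\ref{lem:local}. So (2)
holds.
\end{proof}

\subsection{Counting objects with nonzero indicator}

For $h\in H$ and $y\in V$ put $\iota_h(y)=(U^2\sD_yU^{-2})_{h\one}$. A simple
object $Y$ has $[h,Y\otimes Y]\le1$. So \eqref{eq:centralindicator} gives
\begin{equation}\label{eq:upper}
 |\iota_h(y)|\le\sum_{Y:\;h\subset Y\otimes Y}|y(Y)| .
\end{equation}
Let $x=U^2\one=(\nu_2(\Sigma)+d\nu_2(\rho))/D$. Since $U^2$ is multiplication by
$x$,
\begin{equation}\label{eq:iota}
 \iota_h(y)=\sum_Z(hx)(Z)\,\ol{x(Z)}\,\frac{(Sy)(Z)}{S_{\one Z}} .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $H\le G'\le G_0$, let $h\in H$, and let
$\phi=\ol{\langle\,\cdot,h\rangle}\in\widehat{G'}$. Then
\[
 |\iota_h(w^\phi)|\ge kn-e(kR+4).
\]
\end{lemma}
\begin{proof}
For $g\in G'$ we have $x(g)=\ol{\omega(g)}(r_g+\nu d)/D$, where $r_g=\pm R$ if
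$g\in2G$ and $r_g=0$ otherwise. The mean of $|r_g|$ over $G'$ is $e$. Write
$2x=\nu_2(\Sigma)/n+ST^2w/\sqrt\Delta$. The first term lies in the image of
$\Res$ and the second in $V^-$. So $x(gA)$ is obtained from $x(g)$ by changing
the sign of $\sqrt\Delta$. The same change takes $S_{\one g}=1/D$ to
$S_{\one,gA}$. Subtracting their conjugates from $1/D$, $d/D$ and $d^2/D$ gives
$-k/\sqrt\Delta$, $2/\sqrt\Delta$ and $kn/\sqrt\Delta$.

By \eqref{eq:class}, $Sw^\phi=\frac{\sqrt\Delta}{|G'|}\sum_g\phi(g)gv$.
Substituting in \eqref{eq:iota} and using Lemma~\ref{lem:omega}, we obtain
\[
 \iota_h(w^\phi)=\frac{\ol{\omega(-h)}}{|G'|}\sum_{g\in G'}
 \bigl(kn+2\nu(r_g+r_{g-h})-kr_gr_{g-h}\bigr).
\]
The bound follows.
\end{proof}

\begin{lemma}\label{lem:first}
Alternative \textup{(1)} of Proposition~\ref{prop:dichotomy} is impossible.
\end{lemma}
\begin{proof}
Here $\mu=2$, and $G_0=G$ by Lemma~\ref{lem:Q}. Let $w^1$ be the part of $w$ of
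trivial class on $P$. Put $y=\frac12(1-T_2)w^1$ and $b=b_W$. By \eqref{eq:wphi},
$y=\sqrt{\Delta/m}\,\xi_WS_oW$. So $|y|^2=\Delta/m$, and the coefficients of $y$
are integers divisible by $2b$.

The odd part of $G$ fixes $y$ and permutes the $n/m$ classes on that odd part
transitively. Self-dual objects lie in the trivial one. Hence \eqref{eq:upper}
gives
\[
 |\iota_0(y)|\le\frac M{2b}=\frac{2(n+1)}b .
\]

On the other hand, $|\iota_0(w^1)|\ge2n-12$ by Lemma~\ref{lem:lower}. We bound
$\iota_0(T_2w^1)$ using \eqref{eq:iota}. We have
\[
 ST_2w^1=\frac{\sqrt\Delta}m\,T_2^{-1}S_2^{-1}\sum_{g\in P}\ol{\theta_g}v_g .
\]
Since $S_2^{-1}=\ol{S_2}$, \eqref{eq:entry} shows that this vector is supported
on the $2m$ objects of Proposition~\ref{prop:pairs}. Its coefficients have
absolute value at most $\mu\sqrt\Delta/m$. On these objects
$1/S_{\one Z}\le\sqrt\Delta$, and $x$ agrees with
$\epsilon S_2T_2^2w/(2\sqrt\Delta)$.

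The relation $U_2T_2^2U_2=S_2^2T_2^{-2}$ gives $U_2T_2^2w=\pm T_2^{-2}w$. So the
projections of $S_2T_2^2w$ to $S_2\E$ and to $T_2^{-1}S_2\E$ have the same length
as the projection of $w$ to $\E$, namely $k\sqrt{2m}$. By \eqref{eq:span}, the
sum of $|x(Z)|^2$ over the $2m$ objects is $mk^2/\Delta$. Therefore
$|\iota_0(T_2w^1)|\le\mu k^2=8$.

We conclude that $n-10\le2(n+1)/b$, so $n\le32$. Since $b^2\mid n+1$, we have
$n\in\{8,24\}$ and $P\cong C_2\times C_4$. As $\mu_1\ne0$, the form
$\langle\ ,\ \rangle$ is alternating on $P[2]$. Its radical there contains $2P$,
so it is trivial on $P[2]$. This is impossible for a nondegenerate form on a
group of order $8$.
\end{proof}

\begin{lemma}\label{lem:second}
Alternative \textup{(2)} of Proposition~\ref{prop:dichotomy} is impossible.
\end{lemma}
\begin{proof}
Write $n=\gamma^2n'$. Then $b^2$ divides $M/4=(b\mp1)^2n'+1$, so
$n'\equiv-1\mp2b\pmod{b^2}$. Thus either
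\[
 n'=2b-1=k\gamma-3,\qquad\text{or}\qquad n'\ge\max(b^2-2b-1,\;2b-1).
\]
In both cases $b\ge2k-1$ and $n'\ge4k-3$. In particular $k\le n$. So
Lemma~\ref{lem:Q} applies, $2Q\mid k$, and $Q$ is prime to $b$.

Let $y$ be the part of $w$ of class $\ol{\langle\,\cdot,h\rangle}$ on $G_0$. Its
coefficients are divisible by $b$. Since $w(Y_g)\in\{0,-k\}$, it is supported on
residual objects. By \eqref{eq:class}, $\sum b_W^2=|y|^2/4=QM/2$ over its
support. If $Q\mid b_W$, then $b_W\le b_W^2/(Qb)$. The other objects, at most
$2Q$ in number, satisfy $b_W\le b_W^2/(Qb)+Qb/4$. So
\[
 \sum_W|y(W)|\le\frac Mb+Q^2b .
\]
We have $e\le q$, and $eR\le q\gamma^2$ by \eqref{eq:gauss}. Hence
\eqref{eq:upper} and Lemma~\ref{lem:lower} give
\begin{equation}\label{eq:final}
 kn\le\frac Mb+Q^2b+q(k\gamma^2+4).
\end{equation}

If $k=2$, then $Q=q=1$, $3\le b\le\gamma+1$ and $n\ge5\gamma^2$. The right side
of \eqref{eq:final} is at most $\frac43n+\frac25n+\gamma+7$, which is less than
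$2n$.

Let $k\ge4$, so that $b\ge7$. Divide \eqref{eq:final} by $kn$. The first term is
less than $0.58$. The third is at most
$\frac{k/2}{4k-3}\cdot\frac{17}{16}<0.17$. The second is at most
$Qb/(2\gamma^2n')$.

If $n'=k\gamma-3$, then $m=\gamma^2$ and $q\le\gamma$. Also $Q/q$ divides
$\gcd(k,n')$, which divides $3$. So the second term is at most
$\frac3{2\gamma}\cdot\frac7{13}<0.21$. Otherwise $n'\ge b^2/2$ and $Q\le b/3$,
and the second term is at most $1/48$. In either case the three terms add up to
less than $1$, a contradiction.
\end{proof}

It remains to assemble the two cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:dichotomy} and Lemmas~\ref{lem:first} and~\ref{lem:second}
show that $\Psi$ is not empty. By Proposition~\ref{prop:odd}, $k=1$ and
$|G[2]|\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Categories with $k=0$ exist for every abelian group \cite{TY}. Categories with
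$k=1$ exist for every product of two cyclic groups \cite[Corollary~6]{RW}. If
$8\mid|G|$, the conditions are necessary by Theorem~\ref{thm:main}. The remaining
$2$-groups are $C_1$, $C_2$, $C_2\times C_2$ and $C_4$. For these, $k\le1$ is
proved in \cite{Ostrik2}, \cite{Ostrik}, \cite{Sch} and \cite{MY}, respectively.
\end{proof}

\end{document}
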